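\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand{\WT}{\mathrm{WT}}
\newcommand{\RWT}{\mathrm{RWT}}
\newcommand{\PR}{\mathrm{RWT}^{\mathrm{PR}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\one}{\mathbf{1}}

\title{A Markov Chain Proof of the Leaf Condition and the Ledrappier--Young Property for Hyperbolic Equilibrium States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed manifold and $\varphi$ a Grassmann-H\"older potential. On each ergodic homoclinic class, Ben Ovadia constructed a $\varphi$-invariant family of leaf measures, characterized by it the existence of an equilibrium state, and proved a Ledrappier--Young property for that state. We give a simpler proof of all three results. Once the class is coded, the leaf measures are the laws of a Markov chain, and the theorems follow from Jensen's inequality, the law of large numbers and Birkhoff's theorem. Neither the thermodynamic formalism of countable Markov shifts nor infinite ergodic theory is used.
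\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A potential $\varphi$ can select an invariant measure of a diffeomorphism $f$ in two ways. One may maximize $h_\nu(f)+\int\varphi\,d\nu$, or one may prescribe how measures on unstable leaves scale under $f$. For the geometric potential with zero pressure the two selections agree, by the work of Ledrappier \cite{Led84} and of Ledrappier and Young \cite{LY}. Leaf measures with prescribed scaling go back to Margulis \cite{Mar} when $\varphi=0$. For H\"older potentials, see \cite{Hay,Lep} in the uniformly hyperbolic case and \cite{CPZ,CRH} for some partially hyperbolic systems.

Ben Ovadia \cite{BO} related the two selections on an ergodic homoclinic class of an arbitrary $C^{1+\beta}$ diffeomorphism. His proof, the only one we know in this generality, codes the class by a countable Markov shift and then draws on the theory of such shifts. It uses the variational principle for the Gurevich pressure, the generalized Ruelle--Perron--Frobenius theorem in the positive and null recurrent cases \cite{Sar99,Sar01}, the theory of transient potentials \cite{Cyr,Shw}, and the uniqueness theorem of \cite{BS}. The equilibrium state is first built as a $\sigma$-finite measure, from an eigenmeasure of the Ruelle operator. Results of \cite{BOleaf} then show that it is conservative, ergodic and, by the ratio ergodic theorem, finite.

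We keep the coding and use none of these results. The normalized leaf measures are the laws of a Markov chain which appends symbols to a past, and two pasts with the same last symbol have uniformly comparable futures. The proof has three steps.
\begin{enumerate}
\item Equilibrium states correspond to stationary measures of the chain, by Jensen's inequality (Lemma \ref{entropy}).
\item One typical path which visits a symbol with positive upper frequency already produces a stationary measure, as a limit of its empirical measures (Lemma \ref{breiman}). This gives the sufficiency of the leaf condition. The limit is automatically finite, so no eigenmeasure or infinite measure appears.
\item The Ledrappier--Young property follows from Birkhoff's theorem for one function on the space of pasts (\S\ref{secLY}).
\end{enumerate}

The individual devices are classical. Step (1) is Ledrappier's argument for $g$-measures \cite{Led74}, applied to a first return map (compare \cite{BS}). Step (2) is Breiman's argument for Feller chains \cite{Bre}. Uniqueness is Hopf's argument. Harmonic functions are obtained as limits of ratios of Green functions, as in Martin boundary theory (compare \cite{Pru,Cyr,Shw}). From \cite{BO} we take the family of measures itself, the comparison of periodic points with words, and the idea of counting overlapping discs and averaging in time in step (3). Our contribution is the shorter route. No statement of \cite{BO} is used in the proofs.

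\section{Basic Definitions and Main Results}

Let $M$ be a closed Riemannian manifold with $\dim M\ge2$, and let $f\in\mathrm{Diff}^{1+\beta}(M)$, $0<\beta\le1$. Fix $\chi>0$. As in \cite{BOset,BOleaf,BO}, the parameter $\epsilon>0$ is small enough in terms of $M,f,\beta,\chi$.

\subsection{Basic Definitions}

A point $z$ is \emph{$\chi$-summable} if there is a unique splitting $T_zM=H^s(z)\oplus H^u(z)$ for which
\[
\|v\|^2:=2\sum_{k\ge0}e^{2\chi k}\big(|df^kv^s|^2+|df^{-k}v^u|^2\big),\qquad v=v^s+v^u,
\]
is finite. Put $c(z):=\max_{|v|=1}\|v\|$. Let $Q(z)$ be the largest number $e^{-j\epsilon/3}$, $j\in\mathbb N$, not exceeding $3^{-6/\beta}\epsilon^{90/\beta}c(z)^{-48/\beta}$. Let $q(z):=\inf_{n\in\mathbb Z}e^{\epsilon|n|}Q(f^nz)$. When positive, $q$ is the largest weakly tempered kernel in the sense of \cite{BO}.

\begin{definition}[Pesin sets]
Let $\Lambda_l:=\{q\ge1/l\}$ and $\WT:=\bigcup_l\Lambda_l$. The set $\RWT$ consists of the points which visit some $\Lambda_l$ infinitely often in both time directions. Its subset $\PR$ consists of those whose forward orbit visits some $\Lambda_l$ with positive upper frequency.
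\end{definition}

From the definition of $q$,
\begin{equation}\label{tempered}
c(f^nz)=O(e^{\beta\epsilon|n|/48})\qquad(z\in\WT).
\end{equation}
Pesin sets are compact, since the bounds defining $\Lambda_l$ pass to limits by Fatou's lemma.

For $z,z'\in\WT$, let $d_{GH}(z,z')$ be the sum of $d(z,z')$ and the Grassmannian distances between the two stable spaces and between the two unstable spaces. We fix a \emph{Grassmann-H\"older} potential $\varphi:\WT\to\mathbb R$, that is, one which is H\"older for $d_{GH}$. It is bounded. Write $\varphi_n:=\sum_{k=0}^{n-1}\varphi\circ f^{-k}$.

\begin{definition}[Local equilibrium state]
Fix a $\chi$-summable hyperbolic periodic point $p$. Its \emph{ergodic homoclinic class} $H=H_\chi(p)$ is the set of $z\in\RWT$ such that $W^u(z)$ and $W^s(z)$ have transverse intersections with, respectively, the stable and the unstable manifold of the orbit of $p$. The \emph{local pressure} $P$ is the supremum of $h_\nu(f)+\int\varphi\,d\nu$ over invariant probabilities carried by $H$. A \emph{local equilibrium state} is an ergodic measure on $H$ attaining it.
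\end{definition}

\begin{definition}[Conformal system]\label{conformal}
A \emph{$\varphi$-conformal system} assigns a non-zero Radon measure to each local unstable leaf $V$ of a point of $H$. The measures agree on overlaps, so we denote them all by $m$. The mass $m(V)$ is continuous in $V$ for the $C^1$ topology, and
\[
m(f^{-1}B)=\int_Be^{\varphi-P}\,dm\qquad\text{for Borel }B\subset V.
\]
Here either $m$ is carried by $\WT$, or $\varphi$ is defined on a larger set carrying $m$, on which it is a H\"older function of the point and of the tangent space to the leaf.
\end{definition}

\subsection{Main Results}

The lettering is that of \cite{BO}, whose detailed statements are Theorems 5.7, 6.1 and 6.2. The index set $X$ is the $\sigma$-compact space of pasts of the coding of $H$ recalled in \S\ref{seccoding}. Each $x\in X$ has a local unstable leaf $V^u(x)$ and finitely many extensions $xb$ by one symbol.

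\begin{theorem*}[A]
There is a weak-$*$ continuous family $\{\mu_x\}_{x\in X}$ of finite non-zero measures, with $\mu_x$ carried by $V^u(x)\cap\WT$, such that
\[
f_*\mu_x=e^{-P}\sum_be^{\phi(xb)}\mu_{xb}.
\]
Here $\phi:X\to\mathbb R$ differs from the lift of $\varphi$ by the coboundary of a bounded H\"older function. If $x,y$ end in the same symbol, stable holonomy sends $\mu_x$ to a measure between $C^{-1}\mu_y$ and $C\mu_y$, with $C$ independent of $x,y$.
\end{theorem*}

The construction involves two choices, a coboundary and a harmonic function. The following results hold for all such choices.

\begin{theorem*}[B]
Let $\Pi_n(l):=\sum e^{\varphi_n(z)-nP}$, summed over $z\in H\cap\Lambda_l$ with $f^nz=z$. A local equilibrium state exists on $H$ if and only if both of the following hold:
\begin{enumerate}
\item[(R)] $\sum_n\Pi_n(l)=\infty$ for some $l$;
\item[(L)] $\mu_x(\PR)>0$ for some $x\in X$ (the leaf condition).
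\end{enumerate}
In that case {\rm(R)} holds for every $l$ with $p\in\Lambda_{l/\kappa}$, the state $\nu$ is unique, and there is a probability $\lambda$ on $X$ such that
\[
\nu=\int\frac{\mu_x}{\mu_x(M)}\,d\lambda(x).
\]
\end{theorem*}

The constant $\kappa$ comes from the coding, see (S3) below. It is the factor $e^{2\sqrt[3]\epsilon}$ in \cite[Theorem 6.1]{BO}.

\begin{cor*}[C]
A local equilibrium state has local product structure: it is a countable sum of measures on rectangles, each equivalent to the product of a measure on a stable leaf and a measure on an unstable leaf.
\end{cor*}

\begin{cor*}[D]
There is a (global) equilibrium state carried by the $\chi$-summable points if and only if some class $H_\chi(p)$ satisfies {\rm(R)} and {\rm(L)} and has local pressure equal to the topological pressure.
\end{cor*}

\begin{theorem*}[E]
Suppose that $H$ carries a local equilibrium state and a $\varphi$-conformal system $m$. Then there is a constant $C$ such that $\mu_x\le Cm$ on $V^u(x)$ for $\lambda$-a.e.\ $x$. In particular, for these $x$, the measure $\mu_x$ is equivalent to the restriction of $m$ to a set of full $\mu_x$-measure, and $m(V^u(x)\cap\PR)>0$.
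\end{theorem*}

This is slightly more than is stated in \cite{BO}. The constant does not depend on the leaf, and the proof needs only that $V\mapsto m(V)$ be Borel.

\section{Preliminary Constructions}

\subsection{Symbolic Dynamics}\label{seccoding}

For a two-sided topological Markov shift $(\Sigma,\sigma)$ and $\omega\in\Sigma$, call $\omega^-=(\omega_i)_{i\le0}$ the \emph{past} and $\omega^+=(\omega_i)_{i\ge0}$ the \emph{future}. Write $\omega=(\omega^-,\omega^+)$ and $\omega^{(n)}:=(\sigma^n\omega)^-$. Let $X$ be the space of pasts. If a word $w$ can follow $x\in X$, then $xw\in X$ is the concatenation; only admissible words are considered. The set of sequences, or of pasts, with zeroth symbol $a$ is $[a]$. A past or a future is \emph{recurrent} if some symbol occurs in it infinitely often, and $\Sigma^\#$ is the set of sequences for which both are.

We use the coding of Sarig \cite{Sar13} and Ben Ovadia \cite{BOcode,BOset}, made irreducible by the method of Buzzi, Crovisier and Sarig \cite{BCS}. It involves no potential.

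\begin{thm}[Coding]\label{coding}
There are an irreducible Markov shift $\Sigma$, on a countable graph with finite in- and out-degrees, and a map $\pi:\Sigma\to\WT$ with $\pi\sigma=f\pi$, such that the following hold. Put $R_a:=\pi([a]\cap\Sigma^\#)$.
\begin{enumerate}
\item[(S1)] $\pi$ is H\"older for $d_{GH}$.
\item[(S2)] $\pi(\Sigma^\#)$ lies in $H$ and carries every invariant probability on $H$, hence contains the periodic points of $H$. The map $\pi|_{\Sigma^\#}$ is finite-to-one. For each symbol $a$ there is $N_a$ such that $\pi\omega$ has at most $N_a$ preimages in $\Sigma^\#$ whenever $a$ occurs infinitely often in both $\omega^-$ and $\omega^+$. The map $\pi_*$ preserves entropy and sends the ergodic measures of $\Sigma$ onto those of $H$.
\item[(S3)] Each $\Lambda_l$ meets only finitely many $R_a$, and these lie in $\Lambda_{\kappa l}$, where $\kappa=\kappa(\epsilon)$.
\item[(S4)] If for each $n\in\mathbb Z$ some $R_a$ contains both $f^nz$ and $f^nz'$, then $z=z'$.
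\item[(S5)] Pasts $x$ and futures $t$ determine open local unstable and stable discs $V^u(x)$, $V^s(t)$, which vary continuously in the $C^1$ topology, with $V^u(\omega^-)\cap V^s(\omega^+)=\{\pi\omega\}$. Two discs of the same type and the same zeroth symbol are equal or disjoint. The discs $f^{-n}V^u(x)$ and $f^nV^s(t)$ have intrinsic diameter at most $Ce^{-\chi n/2}$, and the oscillation of their tangent spaces decays exponentially in $n$.
\end{enumerate}
\end{thm}

For (S1) see \cite[Proposition 6.1]{BOcode}. For (S2) see \cite[Theorem 5.9]{BOset} and \cite[Theorems 1.1--1.3]{BOcode}. Property (S3) is the discreteness of the charts together with the inverse theorem; see \cite[Theorem 4.13]{BOcode}, \cite[\S4]{BOset} and \cite[Claim 7.6]{BOleaf}. It also gives $\pi[a]\subset\overline{R_a}\subset\WT$. Property (S4) is uniqueness of shadowing \cite[Proposition 3.12]{BOcode}, since intersecting sets of the Markov cover lie in each other's charts (\cite[\S10]{Sar13}, \cite[\S5]{BOcode}). In (S5) we fix one chart covering each symbol and take the admissible manifolds in that chart; see \cite[Lemma 4.1]{BOleaf}, \cite[Proposition 3.12 and \S4]{BOcode} and, for surfaces, \cite[Propositions 6.3, 6.4]{Sar13}.

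\subsection{Asymptotic Orbits}

The next estimate is needed only for two borderline cases: a non-recurrent past in condition (L), and a potential which depends on $H^s$ in Theorem (E). Part (a) is Brin's H\"older continuity argument, see \cite[\S5.3]{BP}.

\begin{lemma}\label{pesin}
Let $z,z'\in\WT$, $z_n=f^nz$, $z'_n=f^nz'$, and suppose $d(z_n,z'_n)=O(e^{-\chi n/2})$ for $n\ge0$. Then:
\begin{enumerate}
\item[(a)] $d_{GH}(z_n,z'_n)=O(e^{-\epsilon n})$;
\item[(b)] for each $l$ there is $l'$ such that $z_n\in\Lambda_l$, $n\ge0$, implies $z'_n\in\Lambda_{l'}$.
\end{enumerate}
The same holds with $f^{-1}$ in place of $f$.
\end{lemma}

\begin{proof}
Embed $M$ isometrically in a Euclidean space and extend differentials by zero on normal spaces. By the chain rule there is $\Gamma>1$ such that $d_yf^{\pm k}-d_{y'}f^{\pm k}$ has norm at most $\Gamma^kd(y,y')^\beta$ for all $k\ge1$. Choose $\gamma\in(0,1]$ with $\Gamma^\gamma\le e^{\beta\chi/2}$. As $\epsilon$ is small, $\epsilon\le\gamma\chi/2$.

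(a) Project a unit vector of $H^s(z'_n)$ orthogonally to $w\in T_{z_n}M$. This moves it by $O(e^{-\chi n/2})$, and
\[
|w^u|\le e^{-\chi k}\|df^kw\|\le e^{-\chi k}c(z_{n+k})\big(c(z'_n)+\Gamma^kd(z_n,z'_n)^\beta\big).
\]
For $k=\lceil\gamma n\rceil$ this is $O(e^{-\epsilon n})$, by \eqref{tempered}. The same estimate with $f^{-k}$ treats $H^u$. Together they force the dimensions to agree, and (a) follows.

(b) For $v\in H^{s/u}(z'_n)$ let $\bar v$ be its orthogonal projection to $H^{s/u}(z_n)$. By (a), $\bar v-v$ and $df^{\pm1}\bar v-\overline{df^{\pm1}v}$ have length $O(e^{-\beta\epsilon n})|v|$, which is $o(c(z_{n\pm1})^{-2})|v|$. For stable $v$ we have $\|\bar v\|^2=2|\bar v|^2+e^{2\chi}\|df\bar v\|^2$. Hence, for $n\ge n_0$,
\[
\|\bar v\|^2\ge|v|^2+e^{2\chi}\|\overline{df\,v}\|^2,
\]
and iteration gives $\|v\|^2\le2\|\bar v\|^2$. For unstable $v$ the same inequality holds with $df^{-1}$. Iterate it back to time $n_0$, where $\|v\|$ and $\|\bar v\|$ are equivalent norms, to get $\|v\|\le C\|\bar v\|$ for all $n\ge n_0$. So for every $v\in T_{z'_n}M$,
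\[
\|v\|\le C\|\overline{v^s}+\overline{v^u}\|\le Cc(z_n)\big(|v|+O(e^{-\epsilon n})\|v\|\big).
\]
Absorbing the last term gives $c(z'_n)=O(c(z_n))$. Thus $Q(z'_n)\ge\delta Q(z_n)$ for some $\delta>0$ and all $n\ge0$, and $q(z'_n)\ge\min\{\delta q(z_n),q(z')\}$.
\end{proof}

\section{A Markov Chain on the Symbolic Space}

\emph{From now on we subtract a constant from $\varphi$ so that $P=0$.} By (S1), $\varphi\circ\pi$ is bounded and H\"older. Sinai's lemma (\cite[Lemma 1.6]{Bow}, and \cite{Dao} for countable alphabets) provides bounded H\"older functions $A$ on $\Sigma$ and $\phi$ on $X$ with
\[
\phi(\omega^-)=\varphi(\pi\omega)+A(\omega)-A(\sigma^{-1}\omega).
\]
Fix any such pair, and put $\phi_n(\omega^-):=\sum_{k=0}^{n-1}\phi(\omega^{(-k)})$. There are $C$ and $\theta<1$ such that
\begin{equation}\label{distortion}
|\phi_n(\omega^-)-\varphi_n(\pi\omega)|\le C,\qquad|\phi_n(xw)-\phi_n(yw)|\le C\theta^j,
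\end{equation}
whenever $|w|=n$ and $x,y$ share their last $j\ge1$ symbols. By (S2),
\begin{equation}\label{pressure}
\sup_{\hnu}\Big(h_{\hnu}(\sigma)+\int\phi\,d\hnu\Big)=0
\end{equation}
over $\sigma$-invariant probabilities, and the local equilibrium states are exactly the projections of the ergodic maximizers.

\subsection{Harmonic Functions}

Let $Lg(x):=\sum_be^{\phi(xb)}g(xb)$, a finite sum. Call $\psi:X\to(0,\infty)$ \emph{harmonic} if $L\psi=\psi$ and, for some $C$ and $\theta<1$, $\psi(x)\le e^{C\theta^j}\psi(y)$ whenever $x,y$ share their last $j\ge1$ symbols.

\begin{lemma}\label{harmonic}
A harmonic function exists.
\end{lemma}

\begin{proof}
For a finite alphabet this is Ruelle's classical theorem \cite[\S1.3]{Bal}, in view of \eqref{pressure}. Suppose the alphabet is infinite.

Let $o\in[a]$ and $s_n:=L^n\one_{[a]}(o)=\sum_we^{\phi_n(ow)}$, the sum over words of length $n$ ending in $a$. If $s_n>0$, concatenate such words independently with probabilities $e^{\phi_n(ow)}/s_n$, and average the resulting measure over $n$ shifts. By \eqref{distortion} this invariant measure has $n(h+\int\phi)\ge\log s_n-C$. So $s_n\le e^C$ by \eqref{pressure}.

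For $\frac12\le r<1$ let $G=G_{a,r}:=\sum_{n\ge0}r^nL^n\one_{[a]}$. Then $1\le G(o)<\infty$, and
\[
G=\one_{[a]}+rLG,\qquad G(x)\le e^{C\theta^j}G(y)\quad\text{for $x,y$ as in \eqref{distortion}.}
\]
Given arbitrary $x,y\in X$, choose $w$ so that $xw$ and $y$ end in the same symbol. Then
\[
G(x)\ge2^{-|w|}e^{\phi_{|w|}(xw)}G(xw)\ge\delta_{x,y}G(y),
\]
with $\delta_{x,y}>0$ independent of $a$ and $r$. So for a fixed past $x^*$ the functions $\log(G_{a,r}/G_{a,r}(x^*))$ are finite, pointwise bounded and equicontinuous. Take distinct symbols $a_k$ and $r_k\to1$. A subsequence of $G_{a_k,r_k}/G_{a_k,r_k}(x^*)$ converges pointwise. The limit is harmonic, because each $x$ lies in at most one $[a_k]$.
\end{proof}

Fix any harmonic $\psi$. Since $L\psi=\psi$, the formula
\begin{equation}\label{chain}
\PP_x(w)=\PP_x(\omega_1\dots\omega_n=w):=e^{\phi_n(xw)}\frac{\psi(xw)}{\psi(x)}
\end{equation}
defines a probability $\PP_x$ on $\{\omega:\omega^-=x\}$. Given $\omega_1\dots\omega_n=w$, the sequence $\sigma^n\omega$ has law $\PP_{xw}$. Thus $\omega^{(n)}$ is a Markov chain on $X$, with transition operator $Tg=L(\psi g)/\psi$. If $x,y$ share their last $j\ge1$ symbols, then for suitable $C$ and $\theta<1$,
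\begin{equation}\label{compare}
\PP_x(\omega^+\in B)\le e^{C\theta^j}\,\PP_y(\omega^+\in B)\qquad\text{for all Borel }B.
\end{equation}
Indeed, this holds for cylinders by \eqref{distortion} and \eqref{chain}.

\begin{lemma}\label{hopf}
Let $B\subset\Sigma$ be a shift-invariant event which depends only on the future. If $\PP_x(B)=1$ for one $x$, then $\PP_y(B)=1$ for all $y$.
\end{lemma}

\begin{proof}
Choose $w$ so that $xw$ and $y$ end in the same symbol. As $\PP_x(w)>0$, we have $\PP_{xw}(B)=1$. Apply \eqref{compare} to the complement of $B$.
\end{proof}

\subsection{Stationary Measures}

Call a $\sigma$-invariant probability \emph{stationary} if its conditional measure given $\omega^-=x$ is almost surely $\PP_x$.

\begin{lemma}\label{entropy}
An ergodic invariant probability $\hnu$ is stationary if and only if $h_{\hnu}(\sigma)+\int\phi\,d\hnu=0$.
\end{lemma}

\begin{proof}
Let $\hnu[a]>0$. For $\omega\in[a]$ let $\tau$ be the first return time to $[a]$, and call $w(\omega)=\omega_1\dots\omega_\tau$ the first loop. Let $r_x$ be the $\hnu$-conditional law of the first loop given $\omega^-=x$. Summing over loops,
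\[
\sum_w\PP_x(w)\le1=\sum_wr_x(w).
\]

The function $\phi$ is bounded and $\log\psi$ is bounded on $[a]$, so $|\log\PP_x(w)|\le C|w|$ for loops. Fix $o\in[a]$. By Gibbs' inequality, the entropy of the partition of $[a]$ by first loops is at most the mean of $-\log\PP_o(w(\omega))$, which is finite because $\tau$ is integrable. This partition generates for the first return map, and its past is the $\sigma$-algebra of $\omega^-$. The formulas of Abramov and Kac therefore give
\[
h_{\hnu}(\sigma)=-\int_{[a]}\log r_{\omega^-}(w(\omega))\,d\hnu,\qquad
\int\phi\,d\hnu=\int_{[a]}\log\PP_{\omega^-}(w(\omega))\,d\hnu.
\]
In the second identity the two $\log\psi$ terms from \eqref{chain} cancel, by invariance under the return map. Adding,
\[
h_{\hnu}(\sigma)+\int\phi\,d\hnu=\int_{[a]}\sum_wr_{\omega^-}(w)\log\frac{\PP_{\omega^-}(w)}{r_{\omega^-}(w)}\,d\hnu.
\]
By Jensen's inequality this vanishes if and only if $r_x(w)=\PP_x(w)$ for almost every $x\in[a]$ and every loop $w$.

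That equality holds if $\hnu$ is stationary. Conversely, applying it at successive returns shows that the conditional measure given $x$ agrees with $\PP_x$ on all concatenations of loops, and so equals $\PP_x$. This applies to every $a$ with $\hnu[a]>0$.
\end{proof}

\begin{lemma}\label{breiman}
Suppose that for some $x$, with positive $\PP_x$-probability, some symbol occurs in $\omega^+$ with positive upper frequency. Then an ergodic stationary measure exists.
\end{lemma}

\begin{proof}
Let $g$ be the indicator of a cylinder of $X$. The graph is locally finite, so $g$ and $Tg$ are continuous with compact support. The variables $g(\omega^{(k+1)})-Tg(\omega^{(k)})$ are bounded martingale differences. By the strong law of large numbers, $\PP_x$-almost surely,
\[
\frac1n\sum_{k<n}(g-Tg)(\omega^{(k)})\longrightarrow0\qquad\text{for all such }g.
\]
Take one such $\omega$ in which some symbol $a$ has positive upper frequency. A subsequence of $\frac1n\sum_{k<n}\delta_{\omega^{(k)}}$ converges vaguely to a finite measure $\lambda$ with $\lambda[a]>0$, and $\int Tg\,d\lambda=\int g\,d\lambda$ for all such $g$. After normalizing $\lambda$, the measure $\int\PP_y\,d\lambda(y)$ is therefore $\sigma$-invariant and stationary.

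By Birkhoff's theorem for $\sigma^{-1}$, the ergodic component of a sequence is almost surely determined by its past. So almost every component has the same conditional measures given the past, and is stationary.
\end{proof}

\subsection{Recurrence and Periodic Points}

\begin{lemma}\label{periodic}
{\rm(a)} If {\rm(R)} holds, there is a symbol which occurs infinitely often in $\omega^+$, $\PP_x$-almost surely for every $x$.

{\rm(b)} If $p\in R_a\cap\Lambda_{l/\kappa}$ and $x\in[a]$, then $\PP_x(\omega_n=a)\le C\,\Pi_n(l)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $F$ be a finite set of symbols. If $\eta\in\Sigma$, $\eta_0,\eta_n\in F$, $x\in[\eta_0]$, and $z=\pi\eta$ is fixed by $f^n$, then \eqref{distortion} and \eqref{chain} give
\begin{equation}\label{weight}
C_F^{-1}e^{\varphi_n(z)}\le\PP_x(\eta_1\dots\eta_n)\le C_Fe^{\varphi_n(z)}.
\end{equation}

(a) The set $F=\{a:R_a\cap\Lambda_l\neq\varnothing\}$ is finite. Choose a past $o_a\in[a]$ for each $a\in F$. Every point counted in $\Pi_n(l)$ has a lift $\eta\in\Sigma^\#$, and $\eta_0,\eta_n\in F$. By (S4) and periodicity, different points give different words $\eta_0\dots\eta_n$. Hence
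\[
\Pi_n(l)\le C_F\sum_{a,b\in F}\PP_{o_a}(\omega_n=b).
\]
So from some past the expected number of visits to some symbol $b$ is infinite.

Suppose one past in $[b]$ had positive probability of never returning to $b$. By \eqref{compare} this probability would be at least some $\delta>0$ on all of $[b]$, and the expected number of visits from any past would be at most $1/\delta$. Therefore the chain started in $[b]$ returns almost surely, and so returns infinitely often. Apply Lemma \ref{hopf}.

(b) Repeat periodically each word of length $n$ which follows $a$ and ends in $a$. The resulting sequence codes a fixed point of $f^n$ in $R_a\subset H\cap\Lambda_l$, and at most $N_a$ words give the same point. Now sum \eqref{weight}.
\end{proof}

\noindent\textbf{Remark:} Under (R), every positive continuous solution of $L\psi'=\psi'$ is a multiple of $\psi$. So the regularity required of harmonic functions excludes no family from Theorems (B) and (E). Indeed, $u=\psi'/\psi$ is a positive martingale along the chain. Stopping it at the first visit to the compact set $[b]$ gives $u\ge\min_{[b]}u$. Thus $u$ attains its minimum at some $x$. Since $Tu=u$, it attains it at every $xw$, and these pasts are dense.

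\section{The Invariant Family of Leaf Measures}

\begin{proof}[Proof of Theorem (A)]
Put
\[
\mu_x:=\psi(x)\,\pi_*\PP_x.
\]
This measure has mass $\psi(x)$ and is carried by $V^u(x)\cap\WT$. By \eqref{chain},
\[
\psi(x)\,\sigma_*\PP_x=\sum_be^{\phi(xb)}\psi(xb)\,\PP_{xb},
\]
which projects to the transformation law. By (S5) the stable holonomy is $\pi(x,t)\mapsto\pi(y,t)$, so the holonomy bound is \eqref{compare} with $j=1$. Weak-$*$ continuity follows from \eqref{compare} with $j\to\infty$, the continuity of $\psi$ and the uniform continuity of $\pi$.
\end{proof}

\noindent\textbf{Remark:} These are the families of \cite[Definition 5.6]{BO}. The abstract definition of an invariant family in \cite[\S2]{BO} speaks of leaves of points of $H$, and writes $A$ as a function on $M$. In the construction, there as here, the leaves are all the $V^u(x)$, which meet $H$ whenever $x$ is recurrent, and the cohomology equation holds on $\Sigma$. The abstract definition alone is already met by the positive multiples of the Dirac masses on the orbit of $p$, with $A=0$. The content of Theorem (A) therefore lies in the particular family above.

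\section{Proofs of the Main Results}

\subsection{Equilibrium States and the Leaf Condition}

\begin{proof}[Proof of Theorem (B)]
\emph{Sufficiency.} Assume (R), and let $\mu_x(\PR)>0$. Choose a recurrent past $y$ with the same last symbol as $x$. By Lemma \ref{periodic}(a), $\omega'=(y,\omega^+)$ lies in $\Sigma^\#$ for $\PP_x$-a.e.\ $\omega$. With positive probability $\pi\omega\in\PR$. Then $\pi\omega'$ also visits a Pesin set with positive upper frequency, by (S5) and Lemma \ref{pesin}(b). (If $x$ is recurrent, take $y=x$ and that lemma is not needed.) By (S3), some symbol has positive upper frequency in $\omega^+$. Lemma \ref{breiman} gives an ergodic stationary measure, and by Lemma \ref{entropy} it projects to a local equilibrium state.

\emph{Disintegration and uniqueness.} Let $\nu$ be a local equilibrium state and $\hnu$ an ergodic lift. By Lemma \ref{entropy}, $\hnu=\int\PP_x\,d\lambda(x)$, where $\lambda$ is the law of $\omega^-$. Applying $\pi_*$ gives the formula for $\nu$.

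Let $B$ be the event that every word occurs in $\omega^+$ with frequency equal to the $\hnu$-measure of its cylinder. Then $\hnu(B)=1$, so $\PP_x(B)=1$ for some $x$, and by Lemma \ref{hopf} for every $x$. Thus any single $\PP_x$ determines $\hnu$, and $\nu$ is unique.

\emph{Necessity.} Every admissible word has positive probability in \eqref{chain}, so by irreducibility $\hnu[a]>0$ for all $a$. Hence, from every past, every symbol almost surely occurs with positive frequency. By Lemma \ref{periodic}(b), $\sum_n\Pi_n(l)=\infty$ whenever $p\in\Lambda_{l/\kappa}$. By (S2) and (S3), $\mu_x$ is carried by $\PR$ for every recurrent $x$, which gives (L).
\end{proof}

\begin{proof}[Proof of Corollaries (C) and (D)]
We have $\nu=\sum_a\pi_*(\hnu|_{[a]})$. Fix $(o,t_0)\in[a]$. By \eqref{compare}, $\hnu|_{[a]}$ is within a constant factor of the product of $\lambda|_{[a]}$ and the law of $\omega^+$ under $\PP_o$. By (S5), $\pi(x,t)$ is the intersection of the unstable disc through $\pi(x,t_0)\in V^s(t_0)$ with the stable disc through $\pi(o,t)\in V^u(o)$. This proves (C).

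For (D), almost every ergodic component of an equilibrium state is an equilibrium state, and each ergodic measure on the $\chi$-summable points is carried by some $H_\chi(p)$ \cite{RHRHTU,BOset}. Now apply Theorem (B).
\end{proof}

\subsection{The Ledrappier--Young Property}\label{secLY}

\begin{proof}[Proof of Theorem (E)]
Let $\hnu$ and $\lambda$ be as above. Fix a symbol $a$ and a periodic future $t$ starting at $a$. Let $Y$ be the set of pasts in $[a]$ which contain $a$ infinitely often, so $\lambda(Y)>0$. For $y\in Y$, the disc $V^u(y)$ is a local unstable leaf of $\pi(y,t)\in H$. Define a Borel function by $g=0$ off $Y$ and
\[
g(y):=\min\Big\{1,\ \inf_{n\ge1}\frac{m(f^{-n}V^u(y))}{e^{\phi_n(y)}\psi(y)}\Big\}\qquad(y\in Y).
\]

This function is positive on $Y$. Indeed, conformality gives
\[
e^{-\phi_n(y)}\,m(f^{-n}V^u(y))=\int_{V^u(y)}e^{\varphi_n(z)-\phi_n(y)}\,dm(z).
\]
For $m$-a.e.\ $z$, the differences $\varphi(f^{-k}z)-\varphi(f^{-k}\pi(y,t))$ decay exponentially. This follows from Lemma \ref{pesin}(a) in the first case of Definition \ref{conformal}, and from (S5) in the second. By \eqref{distortion}, the infimum over $n$ of the integrand is therefore positive almost everywhere, and $m(V^u(y))>0$.

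By Birkhoff's theorem, $\lambda$-a.e.\ $x$ contains $a$ infinitely often and satisfies
\begin{equation}\label{birkhoff}
\frac1k\sum_{n=1}^kg(\omega^{(n)})\longrightarrow\int g\,d\lambda>0\qquad\text{for $\PP_x$-a.e.\ }\omega.
\end{equation}
Fix such an $x$. For a word $w$ of length $n$ which follows $x$ and ends in $a$, put $D_w:=f^{-n}V^u(xw)$. This disc contains $\pi\omega$ whenever $\omega^-=x$ and $\omega_1\dots\omega_n=w$. By \eqref{chain} and the definition of $g$,
\begin{equation}\label{disc}
g(xw)\,\psi(x)\,\PP_x(w)\le m(D_w).
\end{equation}

For fixed $n$, no point lies in more than $N_a$ of the discs $D_w$. Indeed, discs $V^u(xw)$ with a common point coincide by (S5). The distinct sequences $(xw,t)\in\Sigma^\#$ then all code the same point, and (S2) applies.

Let $K\subset U\subset V^u(x)$, with $K$ compact and $U$ open in $V^u(x)$. The discs $D_w$ lie in the same unstable manifold as $V^u(x)$ and have intrinsic diameter at most $Ce^{-\chi n/2}$. So for large $n$ those which meet $K$ are contained in $U$. Summing \eqref{disc} over them,
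\[
\psi(x)\int_{\pi^{-1}K}g(\omega^{(n)})\,d\PP_x\le\sum_{D_w\cap K\ne\varnothing}m(D_w)\le N_a\,m(U).
\]
Average over $n$. By \eqref{birkhoff} and bounded convergence, $\mu_x(K)\int g\,d\lambda\le N_a\,m(U)$. Regularity of the two measures gives
\[
\mu_x\le\frac{N_a}{\int g\,d\lambda}\;m\qquad\text{on }V^u(x).
\]
In particular $\mu_x$ is equivalent to the restriction of $m$ to $\{d\mu_x/dm>0\}$. As $x$ is recurrent, $\mu_x$ is carried by $\PR$, so this set has positive $m$-measure.
\end{proof}

\noindent\textbf{Remark:} If $\varphi=-\log|\det df|_{H^u}|$ has local pressure zero, leaf volume is a conformal system. Theorem (E) then says that a local equilibrium state is an SRB measure.

\section*{Special Notation}
\begin{tabular}{ll}
$\Lambda_l$, $\WT$, $\PR$ & Pesin sets, their union, positively recurrent points\\
$X$, $xw$, $\omega^{(n)}$ & pasts, a past extended by a word, the past of $\sigma^n\omega$\\
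$R_a$, $N_a$ & rectangle and multiplicity bound of a symbol (Theorem \ref{coding})\\
$\psi$, $\PP_x$ & harmonic function and law of the chain, see \eqref{chain}
\end{tabular}

\end{document}
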